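# TWO-SIDED ERROR BOUNDS AND THE EXACT CONTINUITY CONDITION FOR STUDENT'S $t$ STATISTIC

Claude

*Autonomous unpublished manuscript*

The error in the normal approximation to Student's $t$ statistic, and the remainder after the first Edgeworth term, are bounded above and below for arbitrary distributions and sample sizes. The constants are absolute, and no moment, domain of attraction or continuity assumption is made. The bounds combine truncated moments with one explicit arithmetic term. They give necessary and sufficient conditions for each polynomial rate between $n^{-1/2}$ and $n^{-1}$. For distributions with all moments finite, a necessary and sufficient condition for Edgeworth expansions of every order is also obtained. It turns out that Studentizing can change the rate of convergence: there is a four-point distribution for which the error is $O(n^{-1})$ for the standardized mean, but of exact order $n^{-3/4}$ for Student's statistic.

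**1. Introduction.** Two features of a population limit the accuracy of the normal approximation to the Studentized mean: heavy tails and discreteness. The first is well understood. Bentkus and Götze (1996) proved a Berry–Esseen bound in terms of truncated moments. Giné, Götze and Mason (1997) identified the populations for which the statistic is asymptotically standard normal, and Li, Liu, Shao, Shi and Xu (2026) did the same for triangular arrays. For a fixed centered law in the domain of attraction of the normal, Hall and Wang (2004) showed that the error has the order of a sum $\delta_n$ of four truncated moments. Their result leaves a remainder $O(n^{-1/2})$, which becomes $O(n^{-1})$ under Cramér's condition.

The effect of discreteness lies inside that remainder, and has mostly been treated by assuming it away. Bloznelis and Putter (2002) obtained a one-term expansion with error $o(n^{-1/2})$ for nonlattice laws. Hall (1987) obtained longer expansions for nonsingular laws. Other sufficient conditions for Edgeworth expansions were given by Bhattacharya and Ghosh (1978), Bai and Rao (1991) and Angst and Poly (2017). Götze and van Zwet (2006) analyzed the uniform law on $\{-1,0,1\}$, and drew attention to the lack of a theory for statistics that are discrete but not lattice.

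More is known for ordinary sums. Bickel and Robinson (1982) characterized the existence of expansions through the smoothness of the distribution of the sum itself. Bobkov (2018), whose work is closest to ours, characterized rates between $n^{-1/2}$ and $n^{-1}$ through the characteristic function of one summand, up to logarithmic factors and assuming a fourth moment. See also Dolgopyat and Fernando (2023).

In this paper we account for both features in a single two-sided inequality. The arithmetic condition which emerges is not the one that governs sums. It involves the joint characteristic function of $X$ and $X^2$, in a narrow cone about the first axis. We use it to characterize rates without logarithmic losses, and to find the exact replacement for Cramér's condition in expansions of all orders. Hall and Wang found that the Studentized and non-Studentized means share the same rate, and that three points determine it. We show that both principles fail beyond order $n^{-1/2}$.

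**2. Main results.** Let $X,X_1,\dots,X_n$ be independent and identically distributed, $n\ge2$, and put
$$T=\Big(\sum X_j\Big)\Big/\Big\{\sum X_j^2-n^{-1}\Big(\sum X_j\Big)^2\Big\}^{1/2},$$
where $0/0=0$ and other ratios with zero denominator equal $\pm\infty$. If $nP(X\ne0)\le1$, then $P(T=0)\ge\frac14$. We exclude this trivial case. There is then a unique $b=b_n>0$ with $nE\min(X^2/b^2,1)=1$. Put $Y=X/b$ and
$$\kappa_n=nE\min(Y^4,1),\qquad u_k=nE\{Y^kI(|Y|\le1)\},$$
$$\delta_n=\kappa_n+|u_1|+|u_3|,\qquad \varepsilon_n=\kappa_n+u_1^2 .$$
Apart from a slightly different choice of $b$, $\delta_n$ is the quantity of Hall and Wang. With $\Phi$ and $\phi$ the standard normal distribution and density functions, define
$$Q_n(x)=\{-u_1+\tfrac16u_3(2x^2+1)\}\phi(x),$$
$$\Delta_n=\sup_x|P(T\le x)-\Phi(x)|,\qquad R_n=\sup_x|P(T\le x)-\Phi(x)-Q_n(x)|.$$

Near the level $x$, the statistic behaves like a sum of copies of $Y-\frac12xY^2$. The arithmetic term measures how close any of these variables comes to being lattice. Let
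$$D_x(t)=n\big[1-|E\exp\{it(Y-\tfrac12xY^2)\}|^2\big],$$
$$A_n(\lambda)=\sup_{-\infty<x<\infty}\ \sup_{t\ge\kappa_n^{-1/8}}\ t^{-1}\exp[-\lambda\{x^2+D_x(t)\}].$$

THEOREM 2.1. *There are absolute constants $c,C,\lambda_0,\lambda_1>0$ such that, for every $n\ge2$ and every distribution with $nP(X\ne0)>1$,*
$$c\min\{1,\delta_n+A_n(\lambda_1)\}\le\Delta_n\le C\{\delta_n+A_n(\lambda_0)\},\tag{2.1}$$
$$c\min\{1,\varepsilon_n+A_n(\lambda_1)\}\le R_n\le C\{\varepsilon_n+A_n(\lambda_0)\}.\tag{2.2}$$

The distribution may depend on $n$, and need not have a mean. The two sides involve different values of $\lambda$. For a fixed law with finite variance, this amounts only to a constant factor in the sample size. To make that precise, put
$$\psi(t,s)=1-|Ee^{i(tX+sX^2)}|^2,\qquad \rho(t)=\inf_{s}\{\psi(t,s)+s^2/t^2\},$$
$$a(y)=y^{-1/2}\sup_{t\ge1}t^{-1}e^{-y\rho(t)}.$$
We write $\asymp$ when a ratio is bounded away from zero and infinity.

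THEOREM 2.2. *Assume $EX=0$ and $EX^2=1$. There are constants $c,C,K>0$ such that, for all large $n$,*
$$c\{\delta_n+a(Kn)\}\le\Delta_n\le C\{\delta_n+a(n/K)\},\tag{2.3}$$
*and the same holds with $(\varepsilon_n,R_n)$ in place of $(\delta_n,\Delta_n)$. Moreover:*

(i) *$\Delta_n\asymp\delta_n$ if and only if $a(n)=O(\delta_n)$.*

(ii) *For $\frac12<\gamma\le1$, $R_n=O(n^{-\gamma})$ if and only if*
$$E\min(X^4,y^4)=O(y^{2-2\gamma})\ \text{ as }y\to\infty\quad\text{and}\quad\liminf_{t\to\infty}t^{2/(2\gamma-1)}\rho(t)>0.\tag{2.4}$$
*Also, $\Delta_n=O(n^{-\gamma})$ if and only if* (2.4) *holds and $EX^3=0$.*

For lattice laws $a(n)\asymp n^{-1/2}$. Cramér's condition implies $\rho(t)\ge ct^{-2}$ for large $t$, because $|\psi(t,s)-\psi(t,0)|\le2|s|$, and hence $a(n)=O(n^{-1})$. These are the two remainders of Hall and Wang. Part (i) says exactly when no remainder is needed.

The function $\rho$ also governs longer expansions. Let $\Psi_{n,k}=\Phi+\sum_{j=1}^kn^{-j/2}q_j\phi$ be the formal Edgeworth expansion for $T$, and put $E_{n,k}=\sup_x|P(T\le x)-\Psi_{n,k}(x)|$. Let $\gamma^*$ be the supremum of those $\gamma$ for which $E_{n,k}=O(n^{-\gamma})$ for all sufficiently large $k$. Define
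$$\beta=\limsup_{t\to\infty}\frac{\log\{1/\rho(t)\}}{\log t}\in[0,\infty].$$

THEOREM 2.3. *Assume $EX=0$, $EX^2=1$ and all moments are finite. Then*
$$\frac12+\frac1\beta\le\gamma^*\le\max\Big(\frac12+\frac1\beta,\ \frac14+\frac3{2\beta}\Big).\tag{2.5}$$
*In particular, $E_{n,k}=O(n^{-(k+1)/2})$ for every $k$ if and only if $\rho(t)=t^{-o(1)}$ as $t\to\infty$.*

The bounds in (2.5) coincide when $\beta=0$ or $\beta\ge2$. We do not determine $\gamma^*$ exactly for $0<\beta<2$.

Our last theorem treats the simplest nonlattice populations. An irrational $\theta$ is badly approximable if $|\theta-p/q|\ge cq^{-2}$ for all fractions $p/q$. Its irrationality exponent is the supremum of those $\mu$ for which $|\theta-p/q|<q^{-\mu}$ has infinitely many solutions.

THEOREM 2.4. *In* (i) *and* (ii)*, let $X$ be standardized and take three values $x_0<x_1<x_2$. Suppose $\theta=(x_1-x_0)/(x_2-x_0)$ is irrational, with irrationality exponent $\mu$.*

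(i) *We have $\gamma^*=\frac12+\frac1{2\mu}$, and $E_{n,1}$ is never $o(n^{-3/4})$. It is $O(n^{-3/4})$ if and only if $\theta$ is badly approximable, and then $E_{n,1}\asymp n^{-3/4}$.*

(ii) *If $\theta$ is badly approximable, then for each fixed $x$ and each $\gamma<1$, $P(T\le x)-\Psi_{n,1}(x)=O(n^{-\gamma})$ along a set of integers $n$ of density one.*

(iii) *There is a standardized four-point distribution with $EX^3=0$ for which the conclusion of* (ii) *holds and*
$$\Delta_n\asymp n^{-3/4},\qquad \sup_x\Big|P\Big(n^{-1/2}\sum X_j\le x\Big)-\Phi(x)\Big|=O(n^{-1}).$$

Thus the exponent is $3/4$ for almost every three-point law. In example (iii), Studentizing slows convergence by a power of $n$, and no finite set of points determines the rate.

**3. Proofs.** We usually drop the subscript $n$. Constants $c,C$ are absolute in Sections 3.1 and 3.5–3.7, and may depend on the distribution elsewhere. Let $Z$ be standard normal, and put
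$$Y_j=X_j/b,\quad S=\sum Y_j,\quad V^2=\sum Y_j^2,\quad W=V^2-1,\quad U=S/V.$$
By the definition of $b$ and the Cauchy–Schwarz inequality,
$$n^{-1}\le\kappa\le1,\quad 1-\kappa\le u_2\le1,\quad nE\{|Y|^3I(|Y|\le1)\}\le\kappa^{1/2},\quad\delta^2\le C\varepsilon.\tag{3.1}$$
As in Efron (1969), $P(T\le x)=P(U\le x')$, where $x'=x(1+x^2/n)^{-1/2}$. So, if $\delta\le1$, replacing $T$ by $U$ changes $\Delta$ and $R$ by at most $C/n\le C\kappa$.

Since $2\psi(t,s)=E|\exp[i\{t(X_1-X_2)+s(X_1^2-X_2^2)\}]-1|^2$, the function $\psi^{1/2}$ is even and subadditive. Therefore, for vectors $p,q$,
$$\tfrac12\psi(q)-\psi(p)\le\psi(p+q)\le2\psi(p)+2\psi(q).\tag{3.2}$$
The same is true of $1-|f|^2$ for any characteristic function $f$.

3.1. *Proof of Theorem* 2.1. For suitable absolute constants $\delta_*\in(0,1)$, $\lambda_0\in(0,\frac14]$ and $\lambda_1$, the following propositions hold whenever $\delta\le\delta_*$. Their proofs are in Sections 3.5–3.7.

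PROPOSITION 3.1. *For every $x$,*
$$|P(U\le x)-\Phi(x)-Q(x)|\le C\varepsilon+Ce^{-x^2/4}\sup_{t\ge\kappa^{-1/8}}t^{-1}e^{-\lambda_0D_x(t)}.$$

PROPOSITION 3.2. *If $G=\Phi$ or $G=\Phi+Q$, then*
$$A(\lambda_1)\le C\kappa+C\sup_y|P(U\le y)-G(y)|.$$

PROPOSITION 3.3. *We have $\varepsilon\le C\min(\Delta,R)$ and $|u_1|+|u_3|\le C(\Delta+\varepsilon)$.*

These give (2.1) and (2.2) when $\delta\le\delta_*$. When $\delta>\delta_*$, the upper bounds follow from (3.1), since $\Delta\le1$ and $R\le C(1+|u_1|)$. It remains to show that $\delta\to0$ along any sequence of laws and sample sizes for which $\Delta\to0$ or $R\to0$.

If $R\to0$, then $(u_1,u_3)$ is bounded, and at any limit point $\Phi+Q$ is nondecreasing. Its derivative is $\phi(x)\{1+u_1x+\frac16u_3(3x-2x^3)\}$, so the limit point is $(0,0)$. Hence it suffices to treat $\Delta\to0$.

Writing $V^{-2}=\int_0^\infty e^{-sV^2}ds$ gives the familiar identity
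$$EU^2=P(V>0)+n(n-1)\int_0^\infty(EYe^{-sY^2})^2(Ee^{-sY^2})^{n-2}\,ds,$$
so $EU^2\ge1-2\Delta$. If $n$ were constant along a subsequence, $EU^2$ would tend to $E\{Z^2/(1+Z^2/n)\}<1$. Thus $n\to\infty$, and $U\to Z$ in distribution.

Theorem 2.1 of Li et al. (2026) states that, for a rowwise independent array, this convergence implies the existence of constants $d=d_n$ such that
$$\sum X_j^2/d^2\to1\text{ in probability},\qquad \sum X_j/d\to Z\text{ in distribution},$$
and $\sum P(|X_j|>\eta d)\to0$ for all $\eta>0$. The classical criteria for degenerate and normal convergence give
$$nd^{-2}E\{X^2I(|X|\le d)\}\to1,\qquad nd^{-1}E\{XI(|X|\le d)\}\to0.$$
Hence $b/d\to1$ and $u_1\to0$. Finally, $u_3^2\le\kappa\le\eta^2+nP(|Y|>\eta)$ for every $\eta>0$, so $\delta\to0$.

3.2. *Proof of Theorem* 2.2. Here $b^2\le n$, $b^2/n\to1$ and $\delta_n\to0$. The function $\rho$ is continuous on $(0,\infty)$, and its infimum is attained. It has a zero if and only if $X$ is lattice. In that case it vanishes at all multiples of that zero, and $a(y)\asymp y^{-1/2}$.

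Also, $\rho(t)\ge ct^2$ for small $t$. This is clear if $|s|/t$ is bounded below. For small $|s|/t$, restrict the expectation in
$$\psi(t,s)=E\big(1-\cos[t(X_1-X_2)\{1+(s/t)(X_1+X_2)\}]\big)$$
to a bounded set on which $X_1\ne X_2$ with positive probability.

With $t=b\tau$ and $s=-\tau x/(2b)$, we have $x^2+D_x(t)=n\psi(\tau,s)+4b^2s^2/\tau^2$. For large $n$, the infimum of this over $x$ lies between $n\rho(\tau)$ and $4n\rho(\tau)$. Since $\kappa^{-1/8}/b\to0$, we obtain $A(\lambda_1)\ge ca(4\lambda_1n)$.

In $A(\lambda_0)$, the range $\tau\ge1$ contributes at most $Ca(\lambda_0n)$. A small fixed neighborhood of the origin contributes $O(\kappa)$, as $\rho(\tau)\ge c\tau^2$ there. The intermediate range contributes an exponentially small amount if $X$ is nonlattice, and $O\{a(n)\}$ otherwise. As $a$ is decreasing, this proves (2.3) and its analogue for $R_n$.

If $m\asymp n$, then $\kappa_m\asymp\kappa_n$. Moving the truncation point from $b_n$ to $b_m$ changes $u_1$ and $u_3$ by $O(\kappa_n)$. Hence $\delta_m\asymp\delta_n$, and (i) follows.

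For (ii), let $p=2/(2\gamma-1)$. The second condition in (2.4) is equivalent to $\rho(t)\ge ct^{-p}$ for all $t\ge1$, which gives $a(y)=O(y^{-\gamma})$. The converse follows on taking $y=1/\rho(t)$.

Since $\kappa_n\asymp n^{-1}E\min(X^4,n^2)$, the first condition in (2.4) is equivalent to $\kappa_n=O(n^{-\gamma})$. It implies $P(|X|>y)=O(y^{-2-2\gamma})$, whence $u_1=O(n^{-\gamma})$ and $u_3=n^{-1/2}EX^3+O(n^{-\gamma})$. This proves (ii).

If $EX^4<\infty$, the last two remainders are $o(n^{-1})$, while $R_n\ge c/n$. Thus
$$E_{n,1}\asymp R_n\quad\text{and}\quad\varepsilon_n\asymp n^{-1}.\tag{3.3}$$

3.3. *Proof of Theorem* 2.3. For $\beta>2$, (2.5) follows from Theorem 2.2 and (3.3), because $E_{n,k}=E_{n,1}+O(n^{-1})$. The last assertion of the theorem follows from (2.5). We may therefore assume $\beta\le2$. Then $X$ is nonlattice, and $\rho(t)\ge c\min(t^2,t^{-\beta'})$ for each $\beta'>\beta$ and all $t>0$.

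In this section, define $S,V,W$ with $n^{1/2}$ in place of $b$. This does not affect $U$. Put
$$F(t,s)=Ee^{i(tS+sV^2)},\qquad D(t,s)=n\psi(n^{-1/2}t,n^{-1}s).$$
Then $|F|\le e^{-D/2}$, and
$$D(t,s)\ge c\min\{t^2,\ n(n^{-1/2}|t|)^{-\beta'}\}-s^2/t^2.\tag{3.4}$$
Call a quantity negligible if it is $O(n^{-m})$ for every $m$. Let $\chi$ be smooth, equal to 1 on $[-1,1]$ and zero outside $[-2,2]$. Let $\ell=n^\eta$, where $\eta>0$ is small.

Write $\Psi^U$ for the formal $k$-term expansion for $U$. Since $\Psi_{n,k}(x)=\Psi^U(x')+O(n^{-(k+1)/2})$ uniformly in $x$, we may work with $U$ and $\Psi^U$.

*The lower bound for $\gamma^*$.* Fix $\gamma>\frac12$ and $\beta'>\beta$ with $(\gamma-\frac12)\beta'<1$, and let $k\ge2\gamma+1$. Expectations of smooth functions of sample means have Edgeworth expansions without any continuity assumption [Götze and Hipp (1978); see Bhattacharya and Ghosh (1978) for the identification of the terms]. In the form we need, there is $m_k$ such that
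$$\Big|Ee^{i\tau U}-\int e^{i\tau x}d\Psi^U(x)\Big|\le Cn^{-k/2}(1+|\tau|)^{m_k}.$$
Apply Esseen's smoothing lemma on $|\tau|\le n^\gamma$. If $\eta$ is small, the range $n^{-k}\le|\tau|\le\ell^3$ contributes $O(n^{-\gamma})$. So does $|\tau|\le n^{-k}$, since $|U|\le n^{1/2}$. It suffices to show that $Ee^{i\tau U}$ is uniformly negligible for $\ell^3\le\tau\le n^\gamma$.

By Markov's inequality, $Ee^{i\tau U}$ differs negligibly from
$$EG(S,V^2)=(2\pi)^{-2}\iint\hat GF,\qquad G(y,v)=e^{i\tau y/\sqrt v}\chi(y/\ell)\chi(4v-4).$$
Here
$$\hat G(t,s)=\ell\int\chi(4v-4)\,\hat\chi\{\ell(t-\tau v^{-1/2})\}\,e^{-isv}dv.$$
Let $d(t)$ be the distance from $t$ to $[0.8\tau,1.5\tau]$. Integration by parts gives, for every $m$,
$$|\hat G(t,s)|\le C_m\ell\{1+\ell d(t)\}^{-m}\{1+|s|/(\ell\tau)\}^{-m}.$$
The integral outside the box $\frac12\tau\le t\le2\tau$, $|s|\le\ell^2\tau$ is therefore negligible. Inside the box, (3.4) gives $D\ge c\ell^6-4\ell^4$ for small $\eta$, so this part is negligible too.

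*The upper bound for $\gamma^*$.* Let $0<\beta\le2$. Let $\tau\to\infty$ along a sequence on which $\rho(\tau)=\tau^{-\beta+o(1)}$, and let $\sigma$ attain the infimum defining $\rho(\tau)$. Put
$$n=\lfloor1/\{\rho(\tau)\log\tau\}\rfloor,\qquad t=n^{1/2}\tau,\qquad s=n\sigma,\qquad\omega=n^{-1/2}\ell.$$
Then $t=n^{1/2+1/\beta+o(1)}$ and $D(t,s)+s^2/t^2=n\rho(\tau)\to0$. Consider the test function
$$H(u)=\int e^{i(rtu+r^2s)}\chi\{(r-1)/\omega\}\,r^{-1}dr.$$
Since $t\ge n^{1/2}$, $\int H\,d\Psi^U$ is negligible. A change of variable shows that $\int|H'|=\|\hat g\|_1$, where $g(y)=e^{is\omega^2y^2}\chi(y)$. The inequality $\|\hat g\|_1^2\le C\|g\|_2\|g'\|_2$ gives
$$\int|H'|\le C(1+t\omega^2)^{1/2}.$$
We shall prove that
$$t\,|EH(U)|\to(2\pi)^{1/2}.\tag{3.5}$$
Integration by parts then yields
$$\sup_x|P(U\le x)-\Psi^U(x)|\ge ct^{-1}(1+t\omega^2)^{-1/2}=n^{-1/4-3/(2\beta)-\eta+o(1)},$$
which completes the proof, as $\eta$ is arbitrarily small.

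To prove (3.5), substitute $r=\lambda V$ in $H(U)$. Except with negligible probability, only $\frac12\le\lambda\le2$ contributes. Expand $\chi[\{\lambda(1+W)^{1/2}-1\}/\omega]$ in powers of $W$. Since $E|W/\omega|^m=O(\ell^{-m})$, for every $m$ we get
$$EH(U)=\sum_{j<m}\int_{1/2}^2c_j(\lambda)E\{W^je^{i(\lambda tS+\lambda^2sV^2)}\}\frac{d\lambda}\lambda+O(\ell^{-m}).$$
The coefficients satisfy $c_j=O(\omega^{-j})$, and vanish for $|\lambda-1|>2\omega$. For $|\lambda-1|<\omega$, $c_0=1$ and the others vanish. As $W^j$ is an average of products, each involving at most $j$ observations, the expectation is bounded by $C\exp\{-D(\lambda t,\lambda^2s)/3\}$.

The key point is that chords of the parabola $(\lambda t,\lambda^2s)$ stay in the cone where (3.4) is effective. Put $t'=(\lambda-1)t$ and $s'=(\lambda^2-1)s$. Then $|s'/t'|\le3|s|/t\to0$. For $|\lambda-1|\le2\omega$ we also have $n^{-1/2}|t'|\le n^{1/\beta-1/2+\eta+o(1)}$. Taking $\beta'-\beta$ and $\eta$ small, we deduce from (3.2) and (3.4) that
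$$D(\lambda t,\lambda^2s)\ge c\min(t'^2,n^{\beta/3})-1.\tag{3.6}$$
So only $|t'|\le\ell$ matters. Up to a negligible error,
$$tEH(U)=\int_{-\ell}^{\ell}F(t+v,s+s_v)\frac{dv}{1+v/t},\qquad s_v=(2v+v^2/t)s/t.$$
Now $E|e^{i(tS+sV^2)}-F(t,s)|^2=1-|F(t,s)|^2\to0$. Hence, for fixed $v$,
$$F(t+v,s+s_v)=F(t,s)F(v,s_v)+o(1)=F(t,s)e^{-v^2/2}+o(1).$$
Dominated convergence, justified by (3.6), gives (3.5).

3.4. *Proof of Theorem* 2.4. Let $\Gamma$ be the lattice of points $(t,s)$ satisfying
$$t(x_1-x_0)+s(x_1^2-x_0^2)=2\pi p,\qquad t(x_2-x_0)+s(x_2^2-x_0^2)=2\pi q$$
for integers $p,q$. Solving, $s=c_1(q\theta-p)$ and $t=c_2q-(x_0+x_2)s$, with $c_1,c_2>0$. The cosine formula for $\psi$ in Section 3.2 shows that
$$\psi(t,s)\asymp\operatorname{dist}\{(t,s),\Gamma\}^2.\tag{3.7}$$

(i) If $q$ is large and $|q\theta-p|\le1$, the corresponding point of $\Gamma$ has $t\asymp q$ and $\rho(t)\le C|\theta-p/q|^2$. Conversely, suppose $t\ge1$ and $\rho(t)$ is small. The minimizing $s$ has $|s|\le t\rho(t)^{1/2}$, and $(t,s)$ is within $C\rho(t)^{1/2}$ of $\Gamma$. This produces a fraction with $q\asymp t$ and $|\theta-p/q|^2\le C\rho(t)$.

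Hence $\beta=2\mu\ge4$, and $\liminf t^4\rho(t)>0$ exactly when $\theta$ is badly approximable. Also, if $q$ is a large denominator of a continued fraction convergent of $\theta$, then $a(Kn)\ge cn^{-1/2}q^{-1}$ for all $n\le q^4$. For badly approximable $\theta$, successive denominators have bounded ratios. Part (i) now follows from Theorems 2.2 and 2.3 and (3.3).

(ii) We may assume $\gamma>\frac34$. Let $N\le n\le2N$, with $N$ large, and put $r=(N^{-1}\log N)^{1/2}$. Suppose the error at $x$ exceeds a large multiple of $n^{-\gamma}$. By Proposition 3.1, $\psi\{\tau,-\tau x'/(2b)\}\le Cr^2$ for some $\tau\in[cn^{-3/8},n^{\gamma-1/2}]$. Since $x'/b=xn^{-1/2}+O(n^{-3/2})$, (3.7) gives a nonzero point $(t,s)\in\Gamma$ with
$$c\le t\le CN^{\gamma-1/2},\qquad|s+\tfrac12txn^{-1/2}|\le Cr.\tag{3.8}$$
By bad approximability, $|s|\ge c/(1+|t|)$ at every nonzero point of $\Gamma$. So (3.8) is impossible if $x=0$.

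If $x\ne0$, a given point satisfies (3.8) for at most $CN^{3/2}r/t$ values of $n$. Points satisfying (3.8) with $y\le t\le2y$ have $|s|\le Cyr$. Their second coordinates are separated from zero and from each other by $c/y$, so there are at most $Cy^2r$ of them. Summing over dyadic $y$, we find $O(N^\gamma\log N)=o(N)$ exceptional values of $n$.

(iii) Take the support $x_0=\sqrt3-2$, $x_1=0$, $x_2=1$, $x_3=2\sqrt3-2$. The third central moment is positive when nearly all the mass is at $x_0$, and negative when nearly all is at $x_3$. So it vanishes for some choice of four positive masses. Standardize this law.

The vectors $v_j=(x_j,x_j^2)$ satisfy $v_3=2v_0-3v_1+2v_2$, and standardizing preserves this affine relation. Hence (3.7) holds for the lattice determined by the first three points. Here $\theta=(3-\sqrt3)/6$ is a quadratic irrational, and so is badly approximable. The proofs of (i) and (ii) apply, and $\Psi_{n,1}=\Phi$.

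Finally, (3.7) gives $\psi(t,0)\ge c\min(t^2,t^{-2})$. Lemma 3.4 below therefore applies to the summands $n^{-1/2}X_j$, with $t_0=n^{1/8}$ and $h=C/n$. Part (b) of the lemma bounds the range $t_0\le|t|\le1/h$ of Esseen's smoothing integral by $O(n^{-1})$. Since $EX^3=0$, the usual Taylor expansion does the same for $|t|\le t_0$. This proves (iii).

The same argument removes the factor $(\log n)^{1/2}$ from Corollary 7.2 of Bobkov (2018).

3.5. *Proof of Proposition* 3.1. The following lemma replaces Esseen's integral by a supremum. Its proof uses the level-set method of Halász (1977), in a form close to that of Klartag and Sodin (2012).

LEMMA 3.4. *Let $(\eta_j,\zeta_j)$, $1\le j\le n$, be independent and identically distributed pairs. Let $f$ be the characteristic function of $\eta_1$, and put $D=n(1-|f|^2)$. Suppose $D(t)\ge t^2/4$ for $|t|\le t_0$, and let $h\ge\sup_{t\ge t_0}t^{-1}e^{-D(t)/48}$. Then:*

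(a) *$\int_Ie^{-D(t)/6}dt\le C$ for every interval $I$ of length at most $2/h$.*

(b) *$\int_{t_0\le t\le1/h}|f(t)|^nt^{-1}dt\le Ch$.*

(c) *If $\Lambda-\sum\eta_j$ and $W-\sum\zeta_j$ are constants, then for all $\alpha\ge0$,*
$$P(|\Lambda|\le h+\alpha W^2)\le C(h+\alpha EW^2),\qquad E\{W^2I(|\Lambda|\le h)\}\le ChEW^2.$$

PROOF. If $D(t),D(t')\le6u$, then $D(t-t')\le24u$ by (3.2). So either $|t-t'|\le10u^{1/2}$ or $|t-t'|\ge h^{-1}e^{-u/2}$. Cut $I$ into at most $3e^{u/2}$ pieces shorter than $h^{-1}e^{-u/2}$. It follows that $\{t\in I:D(t)\le6u\}$ has measure at most $30u^{1/2}e^{u/2}$. Integrating against $e^{-u}du$ proves (a). Part (b) follows, since $|f(t)|^n\le e^{-D(t)/2}\le th\,e^{-D(t)/6}$ for $t\ge t_0$.

For (c), split the indices into two blocks, each of size at least $n/3$. By (a) and Esseen's concentration inequality [Petrov (1975), Chapter III], the sum of the $\eta_j$ over either block falls in any interval of length $l$ with probability at most $C(h+l)$.

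Write $W=EW+W_1+W_2$, where $W_k$ is the centered sum over block $k$. Then $W^2\le\max(M_1,M_2)$, where $M_k=3(EW)^2+6W_k^2$ and $EM_k\le6EW^2$. To bound the terms involving $M_k$, condition on block $k$ and use the concentration bound for the other block. $\square$

In this section and the next we replace $Y$ by $YI(|Y|\le1)$, keeping $\kappa$ and the $u_k$ unchanged. This alters probabilities by at most $\kappa$, and $D_x$ by at most 4, so it affects only the constants. After truncation, $EW^2\le2\kappa$. Put
$$z=1+|x|,\qquad\xi=Y-\tfrac12xY^2,\qquad\Lambda=\sum\xi_j-\tfrac12x.$$
Then
$$S-xV=\Lambda+\tfrac12x(V-1)^2,\qquad|V-1|\le|W|.\tag{3.9}$$

By symmetry, it suffices to estimate $P(U>x)$ and $P(U\ge x)$ for $x\ge0$. We may also assume $x\le\log(1/\varepsilon)$. Indeed, the bound at that point shows that all further tail probabilities are $O(\varepsilon)$. By (3.9),
$$\{\Lambda>0\}\subset\{U>x\}\subset\{U\ge x\}\subset\{\Lambda\ge-\tfrac12xW^2\}.\tag{3.10}$$

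We use the conjugate measure of Jing, Shao and Wang (2003). Put $M=(Ee^{x\xi})^n$ and $d\tilde P=M^{-1}\exp(x\sum\xi_j)\,dP$, so that
$$P(B)=Me^{-x^2/2}\tilde E\{e^{-x\Lambda}I(B)\}.\tag{3.11}$$
Write $O_*(y)$ for a quantity bounded by $Cz^Cy$. We have $e^{v-v^2/2}=1+v-\frac13v^3+O(v^4)$ for all real $v$. Taking $v=xY$ gives
$$nE(e^{x\xi}-1)=xu_1-\tfrac13x^3u_3+O_*(\kappa),\qquad nE\xi e^{x\xi}=\tfrac12x+u_1-\tfrac12x^2u_3+O_*(\kappa),$$
$$nE\xi^2e^{x\xi}=1+O_*(\kappa),\qquad nE\xi^3e^{x\xi}=u_3+O_*(\kappa),\qquad nE\xi^4e^{x\xi}=O_*(\kappa).$$
By (3.1), $M=1+xu_1-\frac13x^3u_3+O_*(\varepsilon)$. Under $\tilde P$, the first three cumulants of $\Lambda$ are $m=u_1-\frac12x^2u_3$, $1$ and $u_3$, with errors $O_*(\kappa)$. Similarly, $\tilde EW^2=O_*(\kappa)$.

Let $t_0=\kappa^{-1/8}$. For $|t|\le t_0$, Taylor expansion gives
$$\log\tilde Ee^{it\Lambda}=-\tfrac12t^2+i(tm-\tfrac16t^3u_3)+O_*\{\kappa(|t|+t^4)\}.$$
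So on this range $\tilde Ee^{it\Lambda}$ differs by $O_*(\varepsilon)(|t|+t^6)e^{-t^2/2}$ from the Fourier–Stieltjes transform of
$$G(y)=\Phi(y)-\{m+\tfrac16u_3(y^2-1)\}\phi(y).$$

Put $\tilde D(t)=n(1-|\tilde Ee^{it\xi}|^2)$. The moment estimates give $\tilde D(t)\ge t^2/4$ for $|t|\le t_0$. Furthermore, $e^{x\xi}\le e^{1/2}$ always, and $e^{x\xi}\ge e^{-3/2}$ when $|xY|\le1$. Hence, for all $t$,
$$\tilde D(t)=n\tilde E[1-\cos\{t(\xi_1-\xi_2)\}]\ge e^{-4}\{D_x(t)-4x^4\kappa\}\ge e^{-4}D_x(t)-1.$$
With $\lambda_0=e^{-4}/48$, it follows that
$$h:=\sup_{t\ge t_0}t^{-1}e^{-\tilde D(t)/48}\le2\sup_{t\ge t_0}t^{-1}e^{-\lambda_0D_x(t)}.$$
Esseen's smoothing lemma on $|t|\le1/h$, together with Lemma 3.4(b), now yields
$$\sup_y|\tilde P(\Lambda\le y)-G(y)|\le C(z^C\varepsilon+h).$$

Let $J=e^{x^2/2}\{1-\Phi(x)\}$. Integration by parts shows that
$$\int_0^\infty e^{-xy}dG(y)=J+m\{\phi(0)-xJ\}+\tfrac16u_3\{(x^2-1)\phi(0)-x^3J\}.$$
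On multiplying by $M$, the first-order terms containing $J$ cancel. Since $e^{-xy}I(y>0)$ has total variation at most 2, (3.11) gives
$$P(\Lambda>0)=1-\Phi(x)-Q(x)+O\{e^{-x^2/2}(z^C\varepsilon+h)\}.$$
Finally, by (3.11) and Lemma 3.4(c),
$$\begin{aligned}P(-\tfrac12xW^2\le\Lambda\le0)&\le P(|W|>\tfrac12)+Me^{-3x^2/8}\tilde P(|\Lambda|\le\tfrac12xW^2)\\&\le C\kappa+Ce^{-3x^2/8}(h+z^C\kappa).\end{aligned}$$
The proposition follows from (3.10).

3.6. *Proof of Proposition* 3.2. Fix $x$ and $t\ge\kappa^{-1/8}$. Put
$$N=1+x^2+D_x(t),\qquad K=e^{\lambda_1N/2},\qquad d=\sup_y|P(U\le y)-G(y)|.$$
We must show that $(tK^2)^{-1}\le C(\kappa+d)$, and so may assume
$$t\kappa K^2\le1.\tag{3.12}$$
Below, constants do not depend on $\lambda_1\ge1$, which will be taken large. By (3.12), $\kappa\le K^{-2}$ and $N\le\log(1/\kappa)$. Also, $z^2\le2N$.

We have $n\operatorname{var}\xi\ge\frac12$ and $nE\xi^4\le4N^2\kappa$. From $1-\cos y\ge\frac12y^2-\frac1{24}y^4$ we deduce that
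$$D_x(v)\ge v^2/4\quad\text{for }|v|\le L:=c\kappa^{-1/2}/N.\tag{3.13}$$
In particular $t>L$, since otherwise $N\ge\frac14\kappa^{-1/4}$. Lemma 3.4 applies with $t_0=L$ and any $h\ge1/L$. Let $w=K\kappa^{1/2}$. For large $\lambda_1$,
$$tw\ge Lw\ge K^{1/2},\qquad tw\kappa^{1/2}\le K^{-1},\qquad w^2\le\kappa^{1/8}\le K^{-1/4}.\tag{3.14}$$
We use the test function $H(y)=e^{ity}(1-|y|/w)_+$.

*Step* 1: *a lower bound for $|EH(\Lambda)|$.* Let $F$ and $f$ be the characteristic functions of $\Lambda$ and $\xi$, and put $k(y)=4y^{-2}\sin^2(y/2)$. Then
$$EH(\Lambda)=\frac w{2\pi}\int k(wv)F(t+v)\,dv.$$
The variable $\omega=e^{it\xi}/f(t)$ satisfies $E\omega=1$ and $nE|\omega-1|^2=n(|f(t)|^{-2}-1)\le2N$. By the Cauchy–Schwarz inequality,
$$nE\omega\xi=O(N^{1/2}),\qquad nE\omega\xi^2=1+O(N^C\kappa^{1/2}).$$
Also $nE|\xi|^3\le z^3\kappa^{1/2}$. Expanding $f(t+v)/f(t)=E\omega e^{iv\xi}$, we obtain, for $|v|\le\kappa^{-1/8}$,
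$$F(t+v)=F(t)e^{ivm-v^2/2}\{1+O(N^C\kappa^{1/8})\},$$
where $m=nE\omega\xi-\frac12x$ is complex and $|m|^2\le CN$. Since $|k(wv)-1|\le w^2v^2$, this range contributes
$$(2\pi)^{1/2}F(t)e^{-m^2/2}+O(e^{CN}K^{-1/4})$$
to the integral.

For $\kappa^{-1/8}<|v|\le L$, (3.2) and (3.13) give $|F(t+v)|\le e^{N/2-v^2/16}$, so this range contributes $O(e^NK^{-1/4})$. By Lemma 3.4(a) and the bound $k(y)\le4y^{-2}$, the range $|v|>L$ contributes $O\{(wL)^{-2}\}=O(K^{-1})$. As $|F(t)|\ge e^{-N}$, for large $\lambda_1$ we conclude that
$$|EH(\Lambda)|\ge we^{-CN}.\tag{3.15}$$

*Step* 2: *replacing $\Lambda$ by $U-x$.* First suppose $zW^2\le w$. By (3.9), $H(U-x)$ and $H(\Lambda)$ both vanish unless $|\Lambda|\le2w$. In that case
$$|U-x-\Lambda|\le3w|W|+zW^2.$$
The function $H$ has Lipschitz constant at most $2t$. By Lemma 3.4(c) with $h=2w$, this event contributes at most $Ctw(w\kappa^{1/2}+z\kappa)$ to $E|H(U-x)-H(\Lambda)|$.

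If $zW^2>w$ and $|W|\le\frac12$, both terms vanish unless $|\Lambda|\le2zW^2$. By Lemma 3.4(c) with $h=1/L$, that event has probability at most $C(L^{-1}+z\kappa)$. Lastly, $P(|W|>\frac12)\le C\kappa$. In view of (3.14),
$$E|H(U-x)-H(\Lambda)|\le CzwK^{-1/2}.\tag{3.16}$$

*Step* 3: *comparison with $G$.* The total variation of $H$ is at most $3tw$. One integration by parts gives $|\int H(y-x)\,dG(y)|\le C/t\le CwK^{-1/2}$. Therefore
$$|EH(U-x)|\le3twd+CwK^{-1/2}.$$
Combining this with (3.15) and (3.16), we get $e^{-CN}\le3td+CzK^{-1/2}$. For a sufficiently large absolute $\lambda_1$, this implies $d\ge c(tK^2)^{-1}$, as required.

3.7. *Proof of Proposition* 3.3. We return to untruncated variables. As in Hall and Barbour (1984), the lower bounds come from smooth test functions. Here they must be expanded to second order, which we do by the method of Bergström (1951).

Let $g$ be smooth with compact support. Until (3.17), implied constants may depend on $g$. Put $G(s,v)=g(s/\sqrt v)\chi_0(v)$, where $\chi_0$ is smooth, zero for $v\le\frac14$ and one for $v\ge\frac12$. All derivatives of $G$ are bounded. The lower-tail inequality for sums of nonnegative variables, applied to $\sum\min(Y_j^2,1)$, gives $P(V^2<\frac12)\le e^{-1/(8\kappa)}$. Hence $Eg(U)=EG(S,V^2)+O(\kappa^2)$.

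Define the operators
$$\mathcal PG(s,v)=EG(s+Y,v+Y^2),\qquad\mathcal P_0G(s,v)=EG(s+n^{-1/2}Z,v+n^{-1}),$$
and $\mathcal B=n(\mathcal P-\mathcal P_0)$. They commute with each other and with differentiation. Taylor's formula and (3.1) give, uniformly,
$$\mathcal BG=\mathcal LG+O(\kappa),\qquad\mathcal L=u_1\partial_s+u_3(\tfrac16\partial_s^3+\partial_s\partial_v).$$
Thus $\mathcal B^2G=\mathcal L^2G+O(\delta\kappa)$ and $\mathcal B^3G=O(\delta^3)=O(\delta\varepsilon)$. The difference
$$\mathcal P^n-\mathcal P_0^n-\mathcal P_0^{n-1}\mathcal B-\tfrac12(1-n^{-1})\mathcal P_0^{n-2}\mathcal B^2$$
is a sum of $\binom n3$ terms of the form $\mathcal P^j\mathcal P_0^{n-3-j}(\mathcal B/n)^3$. Apply this identity to $G$ at the origin. Replacing $\mathcal P_0^{n-1}$ and $\mathcal P_0^{n-2}$ by $\mathcal P_0^n$ costs $O(\delta/n)$. Moreover,
$$E\mathcal BG(Z,1)=nEl_g(Y),\qquad l_g(y)=Eg\{(Z+y)(1+y^2)^{-1/2}\}-Eg(Z).$$
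This is the leading term of Hall and Wang (2004), integrated against $g$. Since $g(T)=g(U)+U^3g'(U)/(2n)+O(n^{-2})$, we arrive at
$$Eg(T)-Eg(Z)=\mathcal J(g)+O(\delta\varepsilon),\tag{3.17}$$
where
$$\mathcal J(g)=nEl_g(Y)+\tfrac12E\mathcal L^2G(Z,1)+(2n)^{-1}E\{Z^3g'(Z)\}.$$

The linear functional $\mathcal J$ is defined whenever $\|g\|=\sup_ye^{-|y|}\max_{k\le6}|g^{(k)}(y)|$ is finite. The function $l_g$ is bounded by $C\|g\|$, as are its first four derivatives on $[-1,1]$. We have $l_g(0)=0$ and $l_g''(0)=E\{g''(Z)-Zg'(Z)\}=0$. If $g$ is even, so is $l_g$. Consequently,
$$|\mathcal J(g)|\le C\|g\|\delta,\qquad\text{and}\qquad|\mathcal J(g)|\le C\|g\|\varepsilon\ \text{ for even }g.\tag{3.18}$$
For $g_k(y)=y^k$, direct calculation gives
$$\mathcal J(g_2)=u_1^2-2u_1u_3+2u_3^2+3n^{-1}\ge\tfrac13(u_1^2+u_3^2+n^{-1}),$$
$$\mathcal J(g_4)=-2nE\{Y^4/(1+Y^2)^2\}+O(u_1^2+u_3^2+n^{-1}).$$
Hence $\mathcal J(\alpha g_2-g_4)\ge\frac12\varepsilon$ for a large absolute constant $\alpha$.

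By (3.18), we can fix an even, smooth, compactly supported $g$, close to $\alpha g_2-g_4$ in norm, for which $\mathcal J(g)\ge\frac13\varepsilon$. If $\delta_*$ is small, (3.17) gives $Eg(T)-Eg(Z)\ge\frac14\varepsilon$. Since $Q$ is even, $\int g'Q=0$. The left-hand side is therefore at most $\min(\Delta,R)\int|g'|$. This proves the first assertion.

Finally, $\mathcal J(g_1)=u_1-\frac12u_3+O(\varepsilon)$ and $\mathcal J(g_3)=3u_1-\frac72u_3+O(\varepsilon)$. These two linear forms in $(u_1,u_3)$ are independent. Approximating $g_1$ and $g_3$ by fixed compactly supported functions, and using (3.17) and (3.18), we obtain $|u_1|+|u_3|\le C(\Delta+\varepsilon)$.
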